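\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-1}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Kop}{\mathcal{K}}
\newcommand{\Rr}{\mathcal{R}}

\begin{document}
\title{Exact scaling functions for nucleation and growth near a spinodal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulated curves of nucleation and growth have been collapsed by retuning the couplings and fitting an initial time to each curve. Here we prove scaling laws that hold at fixed couplings. For the Ginzburg-Landau Langevin equation in $d=1$ and $2$ dimensions with weak noise $\sigma$, we obtain the shape, the width and the initial time of the curve that follows a field quench close to the spinodal. At the spinodal the shape is $1-\exp(-e^{s})$, and the initial time exceeds the width by the factor $(d/2)\ln(1/\sigma)$. Apart from at most countably many scaled fields, metastable states decay with the same shape up to barriers of $[d/(6-d)]\,\sigma\ln(1/\sigma)$. The shape also persists beyond the spinodal, until an explicit crossover turns it into an error function at fields of order $\sigma^{4/(8-d)}$.
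\end{abstract}

\maketitle

A supersaturated vapor may stay clear for a long time and then turn to fog almost at once. The curve that records such a transformation has a position, a width and a shape, and a scaling theory should predict all three. For a constant nucleation rate and growth speed they follow from the Kolmogorov-Johnson-Mehl-Avrami model~\cite{KJMA}. Zhong~\cite{source} proposed that they are governed by the cubic theory of the spinodal~\cite{ZC}. He collapsed simulated curves with the exponents of its imaginary (Yang-Lee) fixed point, changing the couplings with the noise and fitting a temperature shift and an initial time $t_0$ to each curve. Neither the scaling function nor $t_0$ was calculated. Similar collapses exist for swept fields~\cite{driven}, where the retuning has been noted as an obstacle to experiments~\cite{Sieke}. Recent work on quenches rests on droplet arguments and simulations~\cite{PRV}. Here we derive the scaling functions from the Langevin equation, at fixed couplings and in the limit of weak noise.

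Several ingredients are known. They include the critical droplet of the cubic theory~\cite{Klein}, its escape times in zero dimensions~\cite{Sethna}, and its emergence as a scaling limit before blow-up~\cite{HX}. Its optimal noise history in one dimension was computed numerically in Ref.~\cite{JC}, and steady nucleation followed by fronts was discussed in Ref.~\cite{Meerson}. A double-exponential curve is familiar from cosmology, where cooling makes the nucleation rate grow exponentially~\cite{Enqvist}. We show that this growth arises by itself at constant field. The main tool is convexity of the cubic theory in the noise, which makes a calculation of the nucleation prefactor unnecessary.

We start from the dynamics
\begin{equation}
\partial_t\phi=-\lambda(a_2\phi+a_4\phi^3-H-\nabla^2\phi)+\sqrt{2\lambda\sigma}\,\rho*\xi
\end{equation}
with $a_2<0<a_4$ and $d=1$ or $2$. Here $\xi$ is unit space-time white noise, and the smooth, compactly supported probability density $\rho$ supplies a spatial cutoff. The mean-field spinodal is at $M_s=-(|a_2|/3a_4)^{1/2}$, $H_s=2a_2M_s/3$. Put $u=(\phi-M_s)/(3|M_s|)$ and $h=2(H-H_s)/(27H_s)$. Measure length in units of $(3|a_2|)^{-1/2}$ and time in units of $(3|a_2|\lambda)^{-1}$, and write $\sigma$ for $\sigma a_4(3|a_2|)^{(d-4)/2}$. With $\Lop=\partial_t-\nabla^2$,
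\begin{equation}
\Lop u=f(u)+h+\sqrt{2\sigma}\,\rho*\xi,\quad f(u)=u^2-u^3.\label{model}
\end{equation}
The box is periodic with side $\sigma^{-N}$, for any fixed $N\ge1$. The initial state is any function lying between two fixed negative constants. The observable is $m(t)=\langle u(t,0)\rangle$, which rises from a plateau at $0$ to the value $1$. All limits are taken as $\sigma\to0$.

Our first law covers the spinodal and the metastable states next to it. Define $\ell$ and $\alpha$ by
\begin{equation}
2\sigma\ell^{6-d}\ln\ell=1,\qquad h=(\alpha-\delta_d)\ell^{-4},\label{window}
\end{equation}
with $\delta_1=0$ and $\delta_2=1/(4\pi)$, and keep $\alpha$ fixed. The constant $\delta_d$ is the one-loop shift of the spinodal, so $\alpha<0$ is the metastable side. The real cubic theory with forcing $F$ is
\begin{equation}
\Lop v=v^2+F,\qquad v(0)=-\infty.\label{cubic}
\end{equation}
Let $S(t,\alpha)$ be the infimum of $\frac12\|k\|^2$ over all square-integrable $k(t,x)$, $x\in\mathbb R^d$, for which $F=\alpha+k$ makes $v$ blow up by time $t$. Rescaling gives
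\begin{equation}
S(t,\alpha)=\tfrac12\,t^{-(6-d)/2}\,r(\alpha t^2)^2,\label{action}
\end{equation}
where the function $r\ge0$ depends only on $d$. For $\alpha<0$ the nucleation barrier of Eq.~(\ref{cubic}) is $\mathcal B=\frac16(4|\alpha|)^{(6-d)/4}\int\varphi_c^3$, where $\varphi_c$ is the positive decaying solution of $\nabla^2\varphi_c=\varphi_c-\varphi_c^2$. Assume that $\alpha\ge0$ or $2\mathcal B<d$. In the units of Eq.~(\ref{model}), this allows barriers up to $d\sigma\ln\ell$.

We prove that $S(t_*,\alpha)=d$ then has exactly one root $t_*$. Except for at most countably many $\alpha$, none of them zero, $\dot S=\partial_tS(t_*,\alpha)$ exists and is negative, and for every real $s$
\begin{gather}
m(t_0+s\Delta)\to1-\exp(-e^s),\label{gumbel}\\
t_0=[t_*+o(1)]\,\ell^2,\qquad \Delta=\frac{\ell^2}{|\dot S|\ln\ell}.\label{scales}
\end{gather}
The time $t_0$ is specified by Eq.~(\ref{t0}) below and does not depend on the initial state. At $\alpha=0$, Eq.~(\ref{action}) gives
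\begin{equation}
t_0\simeq\left[\frac{(6-d)\,r(0)^2}{4d\,\sigma\ln(1/\sigma)}\right]^{\frac{2}{6-d}},\quad
\frac{t_0}{\Delta}\simeq\frac d2\ln\frac1\sigma.\label{spinodal}
\end{equation}

Our second law covers small fields $h>0$ beyond this window. Now put
\begin{equation}
\ell=h^{-1/4},\quad w=\sqrt{2\sigma}\,h^{-\frac{10-d}{8}},\quad \kappa=\sqrt\sigma\,h^{-\frac{8-d}{8}},
\end{equation}
and assume $\ell\to\infty$ and $(\ln\ell)^{40}\le w\le\ell^2(\ln\ell)^{-40}$. Up to logarithms, this is $\sigma^{4/(6-d)}\ll h\ll\sigma^{4/(10-d)}$. Let $G$ be the centered stationary Gaussian field with covariance
\begin{equation}
\gamma(y)=\int_0^\pi\frac{\sin^4s}{(8\pi s)^{d/2}}\,e^{-|y|^2/8s}\,ds,\label{cov}
\end{equation}
and set $\gamma_0=\gamma(0)$, $\gamma_2=-\partial_1^2\gamma(0)$. At fixed $\kappa$ we prove
\begin{equation}
m(\pi\ell^2+ws)\to\Pr\Big\{\sup_y\big[G(y)-|y|/\kappa\big]\ge-s\Big\}.\label{cross}
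\end{equation}
If $\kappa\to0$, the limit is $\Phi(s/\sqrt{\gamma_0})$, with $\Phi$ the normal distribution function. If $\kappa\to\infty$, Eq.~(\ref{gumbel}) holds with
\begin{gather}
t_0=\pi\ell^2-w\sqrt{\gamma_0}\,n,\qquad\Delta=w\sqrt{\gamma_0}/n,\nonumber\\
n\,e^{n^2/2}=\Omega_d(2\pi)^{-(d+1)/2}(\kappa\sqrt{\gamma_2})^d,\label{explicit}
\end{gather}
where $\Omega_d=\int e^{-|y|}d^dy$.

The two proofs share some notation. Let $\Lambda=\ln\ell$, $\epsilon=(2\sigma\ell^{6-d})^{1/2}\le1$, $c=1/\sqrt2$ and $P_t=e^{t\nabla^2}$. Constants $C$ do not depend on $\sigma$, and only times $t\le C\ell^2$ occur. We discard events whose probability is smaller than every power of $1/\ell$. Our Gaussian fields have domains and mean-square H\"older constants polynomial in $\ell$. Outside such events each is therefore bounded by $\Lambda$ times its largest standard deviation~\cite{Gauss}.

As in Ref.~\cite{DPD}, we subtract the solution of $\Lop X=\sqrt{2\sigma}\rho*\xi$, $X(0)=0$. Its variance is at most $C\epsilon^2\Lambda\ell^{-4}$, so $|X|\le b\equiv\Lambda^2\ell^{-2}$. The remainder $z=u-X$ solves
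\begin{equation}
\Lop z=f(z+X)+h,\label{z}
\end{equation}
which obeys the comparison principle. Comparison with constants gives $z\le1+o(1)$. It also gives $|z|\le C+\sup|X|$ on every event, so events of vanishing probability do not affect $m$.

We need three deterministic facts. Fix $\vartheta>0$, and call $(t,x)$ a seed of height $A$ for a function $z$ if $[P_{\vartheta/A}z(t)](x)\ge A$. By Duhamel's formula, $z(t,x)\ge2A$ and $\Lop z\le A^2/\vartheta$ imply a seed at $(t-\vartheta/A,x)$.

(A) \emph{Suppose that $-b'\le z\le z_m\le\infty$ and $\Lop z\ge\frac18z_+^2(1-z/z_m)-b'^2$. A seed with $Cb'\le A\le z_m/4$ is followed, at the same place and within a time $C/A$, by a seed of height $2A$.}

To see this, rescale to $A=1$. For $|x'-x|\le1$, the heat kernel of $P_{2\vartheta}$ centered at $x'$ exceeds a constant times that of $P_\vartheta$ centered at $x$. Hence $z(t+2\vartheta)+Cb'$ lies above a fixed nonnegative bump. The hair-trigger theorem~\cite{AW} states that a nonzero, nonnegative solution tends locally uniformly to the upper zero of its nonlinearity, if the latter is positive below that zero and at least of order $z^{1+2/d}$ near $0$. For $d\le2$ it applies to $\frac18z^2(1-z/4)$. The solution started from the bump thus has a $P_{\vartheta/2}$ average above $3$ at some fixed time. By continuous dependence and comparison, that of $z$ exceeds $2$ when $b'$ is small.

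(B) \emph{Let $z\ge-Cb$ solve Eq.~(\ref{z}), and let $\min(z,\frac12)$ have a seed at $(t,y)$ with $b\ll A\ll1$. For every $c'<c$, $u(t',0)=1-o(1)$ when $t'\ge t+|y|/c'+C/A$.}

Indeed, (A) applies with $z_m=\frac12$ and $b'=Cb$. Iteration gives a seed of height above $\frac18$ within a time $C/A$. The same argument with $f$ as the nonlinearity then gives $z\ge\frac12$ on any fixed ball around $y$ after a bounded time. For fixed small $\eta>0$, $z$ is a supersolution of $\Lop z=f(z)-\eta$. This cubic has zeros $z_1<0<z_2<z_3$. Data above $z_1$ that are at least $\frac12$ on a large enough ball approach $z_3$ on a region spreading at the front speed $c(z_1+z_3-2z_2)$~\cite{AW}. As $\eta\to0$, this speed tends to $c$ and $z_3\to1$.

(C) \emph{Let $c'>c$ and $E\to\infty$. Suppose that $Z=o(1)$ is a supersolution of Eq.~(\ref{z}) in the cone $t_1\le t\le T$, $|y|\le c'(T-t)+E$, with $Z\ge z$ at $t_1$. Then $u(t,0)\le o(1)$ for $t_1\le t\le T$.}

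Choose $\eta>0$ with $c'\ge(1+\eta)c+2\eta$, and let
\[
Q=\frac{1+\eta}{1+e^{(1+\eta)c\zeta}},\quad \zeta=c'(T-t)+\frac E2-\sqrt{|y|^2+E}.
\]
Then $Q'=-cQ(1+\eta-Q)$ and $Q''+(1+\eta)cQ'+Q^2(1+\eta-Q)=0$. We have $|\nabla\zeta|\le1$ and $\nabla^2\zeta=o(1)$, and $|\nabla\zeta|=1-o(1)$ wherever $Q''<0$. Therefore
\[
\Lop Q\ge f(Q)+\eta(|Q'|+Q^2)\ge f(Q)+c\eta Q.
\]
Since $f(a+Q)-f(a)-f(Q)\le C|a|Q$ for small $a$, the sum $Z+Q$ is a supersolution. It lies above $z$ on the base of the cone, and also on its side, where $Q\to1+\eta$. On the axis $Q=o(1)$, which proves (C).

We first treat the fields beyond the window. By comparison it suffices to take a constant initial state. Let $U(t)$ solve $\dot U=f(U)+h$ from that state. Separation of variables gives $U=-\ell^{-2}\cot\{[t+O(\Lambda)]/\ell^2\}$ while $U\le\frac12$. Put $D=w\Lambda^{10}$ and $t_1=\pi\ell^2-D$. For $t\le t_1$, the quantity $1/\dot U$ is comparable to $\min(1+t,\pi\ell^2-t)^2$ and equals $\ell^4\sin^2(t/\ell^2)+O(\Lambda\ell^2)$. Writing $u=U+\dot U\chi$ gives
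\[
\Lop\chi=\sqrt{2\sigma}\,\rho*\xi/\dot U+\dot U\chi^2(1-3U-\dot U\chi).
\]
Let $\psi$ solve this equation without its last term. The Gaussian bound yields $|\psi|\le\bar\psi\equiv w\Lambda^2(1+t)^2\ell^{-4}$. Moreover $\dot U\bar\psi=o(1)$ and $\int_0^{t_1}\dot U\bar\psi\,dt\le C\Lambda^{-8}$. As long as $|\chi|\le2\bar\psi$, Duhamel's formula gives $|\chi-\psi|\le C\Lambda^{-8}\bar\psi$. By continuity this holds up to $t_1$.

In the variables $t/\ell^2$ and $x/\ell$, the field $\psi(t_1)/w$ is a Wiener integral close to
\[
G=\int_0^\pi\sin^2s\;P_{\pi-s}\,\xi(s)\,ds,
\]
whose covariance is Eq.~(\ref{cov}). The spectrum of $G$ decays as the tenth power of the wave number, so $G$ is twice differentiable. By Plancherel's identity the difference of the two fields has standard deviation $O(D/\ell^2+1/\ell)$. Periodicity has a negligible effect within distances $C\ell^2$. Expanding $1/z=1/(U+\dot U\chi-X)$, we obtain
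\begin{equation}
1/z(t_1,x)=D-wG(x/\ell)+O(w\Lambda^{-6}).\label{inverse}
\end{equation}
In particular, $z\ge1/(2D)$ from $t_1$ on.

Set $E=w\Lambda^{-5}$ and $\mu=\Lambda^{-20}$, so that $\mu D\ll E$ and $1/E\ll\mu$. For $E\le1/z\le4D$, the right side of Eq.~(\ref{z}) is $z^2[1+o(\mu)]$. Let $\Psi_{c'}=\sup_x[wG(x/\ell)-|x|/c']$, and for a point $y$ define
\begin{align*}
W_+&=D-\Psi_{c'}-E-(1+\mu)(t-t_1)\\
&\quad-\sqrt{|x|^2+E^2}/c',\\
W_-&=D-wG(y/\ell)+E-(1-\mu)(t-t_1)\\
&\quad+\mu|x-y|^2/10.
\end{align*}
The identity $W^2\Lop(1/W)=-\partial_tW+\nabla^2W-2|\nabla W|^2/W$ shows that $1/W_+$ is a supersolution and $1/W_-$ a subsolution where $E\le W_\pm\le4D$. Equation~(\ref{inverse}) gives $W_+\le1/z\le W_-$ at $t_1$. For the second inequality we use $|\nabla G|\le C\Lambda$ and $(w\Lambda/\ell)^2/\mu\ll E$.

The region $W_+\ge E$ contains the cone of (C) with $T=\pi\ell^2-\Psi_{c'}-CE$. On the other side, $W_-(t,y)$ reaches $E$ at $t=\pi\ell^2-wG(y/\ell)+o(E)$. There $z$ has a seed of height $1/(4E)$, to which (B) applies. Thus, for $t\ge t_1$ and any $c_1>c>c_2$,
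\begin{equation}
u(t,0)=\begin{cases}o(1),&t\le\pi\ell^2-\Psi_{c_1}-CE,\\ 1-o(1),&t\ge\pi\ell^2-\Psi_{c_2}+CE.\end{cases}\label{HL}
\end{equation}
Since $\kappa=cw/\ell$, the ratio $\Psi_c/w$ is the supremum in Eq.~(\ref{cross}). It is continuous in $\kappa$ and tends to $G(0)$ as $\kappa\to0$. Its law has no atoms, because it increases strictly with $G(0)$ when the independent part $G-G(0)\gamma/\gamma_0$ is held fixed. Letting $c_1,c_2\to c$ proves Eq.~(\ref{cross}) and the error-function limit.

For $\kappa\to\infty$ we use the extreme-value theorem for smooth Gaussian fields with rapidly decaying covariance~\cite{Piterbarg}. The probability that $G/\sqrt{\gamma_0}$ exceeds a high level $n$ in a unit cube is asymptotic to
\[
\nu_n=(2\pi)^{-(d+1)/2}(\gamma_2/\gamma_0)^{d/2}n^{d-1}e^{-n^2/2}.
\]
In a region of fixed shape and volume $V/\nu_n$, it stays below $n+x/n$ with limiting probability $\exp(-Ve^{-x})$, independently for disjoint regions. By Eq.~(\ref{HL}), survival to $t_0+s\Delta$ corresponds to $x=-s+n|y|/(\kappa\sqrt{\gamma_0})$. Divide space into shells and use a union bound for the distant ones. The survival probability tends to $\exp[-e^s\nu_n\Omega_d(\kappa\sqrt{\gamma_0}/n)^d]$, which is $\exp(-e^s)$ by Eq.~(\ref{explicit}). Replacing $c$ by $c_i$ only multiplies $e^s$ by $(c_i/c)^d$, and $E\ll\Delta$ because $n\le C\sqrt\Lambda$. This completes the second law.

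Next we turn to the window (\ref{window}), where $\epsilon^2=1/\Lambda$. From here on, length, time and $u$ are measured in units of $\ell$, $\ell^2$ and $\ell^{-2}$. Equation~(\ref{model}) becomes
\begin{equation}
\Lop u=u^2-\ell^{-2}u^3+\alpha_0+\epsilon\xi_\ell,\label{macro}
\end{equation}
with $\alpha_0=\alpha-\delta_d$ and $\xi_\ell=\ell^d\rho(\ell\,\cdot)*\xi$. The precise meaning of Eq.~(\ref{cubic}) is $v=-1/t+Y+g$, where
\begin{gather}
Y=\Kop F,\qquad g=\Kop(g+Y)^2,\label{g}\\
\Kop F(t)=\int_0^t(s/t)^2P_{t-s}F(s)\,ds.\nonumber
\end{gather}
Blow-up means that $\sup g$ diverges. The problem is locally well posed, and obeys comparison, when the $L^8$ norms of $Y$ on unit space-time cubes are bounded. The energy estimate bounds these norms for $F=\alpha+k$.

Let $\Gamma$ be the set of forcings with no blow-up on $[0,1]$. Since $(g+Y)^2$ is jointly convex, a convex combination of solutions is a supersolution. As $g\ge0$, it follows that \emph{$\Gamma$ is convex}. We also need a bound on the time to blow-up.

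(D) \emph{If $\Kop Y^2\le\beta$, then $g\le4\beta$ up to time $1/(16\beta)$. If $\sup g$ reaches $A\ge C\beta$, blow-up follows within a time $C/A$.}

With $j=\Kop g^2$ we have $j/2-\beta\le g\le2j+2\beta$, which gives the first claim by continuity. For $t\ge1/(32\beta)$ it also gives $\Lop j=g^2-2j/t\ge j^2/8-C\beta^2$. Until $\sup g$ first equals $A$ we have $\Lop j\le A^2$, and at that time $j\ge A/4$ somewhere. So $j$ has a seed of height $A/8$, and iterating (A) with $z_m=\infty$ proves (D).

We can now establish the properties of $S$. Let $V_\alpha(t)$ solve Eq.~(\ref{cubic}) with $F=\alpha$. By comparison we may restrict the infimum to $k\ge0$. Then $\varphi=v-V_\alpha\ge0$ and
\begin{equation}
\Lop\varphi=2V_\alpha\varphi+\varphi^2+k.\label{phi}
\end{equation}
For $\alpha<\pi^2$, $r(\alpha)$ is the radius of the largest $L^2$ ball in $\Gamma$ centered at the constant $\alpha$. It is therefore positive, nonincreasing and concave. At $\alpha=\pi^2$, Jensen's inequality shows that $\Theta=\sin^2(\pi t)P_{2-t}\varphi$ obeys $\dot\Theta\ge\Theta^2/\sin^2(\pi t)$. Any nonzero $k\ge0$ makes $\Theta$ positive and so causes blow-up strictly before $t=1$. By Eq.~(\ref{action}), $r\to0$ as $\alpha\uparrow\pi^2$, and by concavity $r$ is finite. Thus, for $\alpha\ge0$, $S$ falls continuously from $\infty$ to $0$, with negative one-sided time derivatives while it is positive.

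For $\alpha<0$, $V_\alpha$ increases exponentially fast to $-\sqrt{|\alpha|}$. With this limiting coefficient, Eq.~(\ref{phi}) is the forced gradient flow of $\mathcal E=\int(\frac12|\nabla\varphi|^2+\sqrt{|\alpha|}\varphi^2-\frac13\varphi^3)$. By the potential-well argument~\cite{PS}, the set $\mathcal E<\mathcal B$ has two separated parts. One is bounded in $H^1$ and relaxes to $0$, and the other blows up. They contain, respectively, $1-\eta$ and $1+\eta$ times the critical droplet. Since $\dot{\mathcal E}\le\frac14\int k^2d^dx$, blow-up costs at least $2\mathcal B$, and the smaller coefficient $V_\alpha$ cannot lower this cost. Conversely, run the relaxation backward~\cite{FW}, and join it to $0$ and to the second part by short straight segments. This costs at most $2\mathcal B+o(1)$ as $\eta\to0$. If the path starts late enough, the difference $V_\alpha+\sqrt{|\alpha|}$ changes the cost arbitrarily little and preserves the blow-up. Hence $S$ falls from $\infty$ to $2\mathcal B$.

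It follows that $r\to\infty$ as $\alpha\to-\infty$, so all slopes of the concave function $r$ are negative. For small $\eta$ and $\delta$ we have $V_{\alpha-\eta\delta}(s+\delta)\ge V_\alpha(s)$ on $0<s\le t$. Delaying $k$ by $\delta$ in Eq.~(\ref{phi}) then gives $S(t+\delta,\alpha-\eta\delta)\le S(t,\alpha)$. The one-sided time derivatives of $S$ are thus negative for $\alpha<0$ too, and $t_*$ exists and is unique. The derivative $\dot S$ can fail to exist only if $\alpha\ne0$ and $\alpha t_*^2$ is one of the at most countably many corners of $r$. By Eq.~(\ref{action}), each corner determines $t_*$ and hence a single $\alpha$.

We now add the noise, on a torus with side of order $L=\Lambda^6$ and with any cutoff of order $\ell$. For $p>0$ define
\begin{equation}
\Rr_\sigma(p,q)=\epsilon\,\Phi^{-1}\big(\Pr\{\epsilon\xi_\ell+q\in p\Gamma\}\big).
\end{equation}
Ehrhard's inequality~\cite{Ehrhard} states that $\Phi^{-1}\circ\Pr$ is concave under Minkowski combinations of convex sets. Its use for the tails of convex Gaussian functionals is classical~\cite{Gauss}. Here it shows that \emph{$\Rr_\sigma$ is jointly concave in $p$ and $q$}. We claim that
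\begin{equation}
\Rr_\sigma(p,q)\to\Rr(p,q)=p\,r(\alpha'),\quad\alpha'=q/p+\delta_d/p^2,\label{LDP}
\end{equation}
whenever $\alpha'<\pi^2$.

Consider $Y_0=\epsilon\Kop\xi_\ell/p$. Its variance is bounded and tends to $\delta_d/p^2$ for $t>0$. In $d=2$ this follows from $\epsilon^2\int_{\ell^{-2}}^1ds/(8\pi s)=1/(4\pi)$. Its covariance is nonnegative, with spatial integral $O(\epsilon^2)$. The integral of any fixed power of $Y_0$ against a bounded, compactly supported test function thus has variance $O(1/\Lambda)$. All moments of a Gaussian polynomial are comparable~\cite{Gauss}, so these integrals concentrate simultaneously at the $O(L^d)$ integer translates. A diagonal choice gives events $\mathcal A$ of probability at least $\frac12$ with two properties. The $L^8$ norms of $Y_0$ on unit cubes are bounded. Along any sequence of samples in $\mathcal A$ and of integer translations, $Y_0\to0$ and $Y_0^2\to\delta_d/p^2$ weakly.

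Shift such samples by $pk_\sigma/\epsilon$, with $\|k_\sigma\|\le r'$. Along a subsequence the translates of $k_\sigma$ converge weakly to some $k$ with $\|k\|\le r'$, and their contributions to $Y$ converge strongly in local $L^2$. While the functions $g$ are uniformly bounded, Eq.~(\ref{g}) makes them equicontinuous. We may then pass to the limit in that equation. The weak limit of $Y_0^2$ adds $\delta_d/p^2$ to the forcing, so the limit solves Eq.~(\ref{cubic}) on $\mathbb R^d$ with $F=\alpha'+k$.

Suppose $r'<r(\alpha')$. By continuity of $S$, all these limit solutions live to a common time greater than $1$. By (D) they have a common bound on $[0,1]$. If the noisy $g$ reached a larger constant, centering where it first does so would contradict this bound. Every such shift of $\mathcal A$ is therefore free of blow-up for small $\sigma$. Gaussian isoperimetry~\cite{Borell} gives the union of the shifts probability at least $\Phi(pr'/\epsilon)$.

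Suppose instead $r'>r(\alpha')$. Choose $k$ with $\|k\|\le r'$ that causes blow-up before a time $1-\eta$, and shift by its restriction to the torus. For small $\sigma$ the noisy $g$ exceeds any given constant by time $1-\eta$, since otherwise its limit would be bounded. By (D) it blows up before time $1$. The Cameron-Martin formula gives this shift of $\mathcal A$ probability at least $\Phi(-pr'/\epsilon)$. The two bounds prove Eq.~(\ref{LDP}).

To pass to the large system we define local nucleation times. Let $K=\Lambda^5$, and let $\tilde v$ solve Eq.~(\ref{cubic}) with $F=\alpha_0+\epsilon\xi_\ell$ and with $v^2$ replaced by $\min(v,K)^2$. We have $|X|,|Y|\le\Lambda^2$ and still $g\ge0$. Also $g\le\Lambda^2$ for $t\le1/(4\Lambda^2)$, so $\tilde v$ is negative until then. Consequently,
\begin{equation}
-9\Lambda^2\le\tilde v\le CK^2\quad\text{for }t\ge1/(8\Lambda^2).\label{apriori}
\end{equation}
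Let $\tilde v_x$ be the corresponding solution on $\mathbb R^d$ with the white noise switched off beyond distance $K$ from $x$. Within distance $K-1$ of $x$, $\Lop|\tilde v-\tilde v_x|\le2K|\tilde v-\tilde v_x|$. At $x$ the difference is thus at most $CK^2e^{CK-K^2/C}<1$.

Let $\tau(x)$ be the first time at which $\tilde v_x(t,x)=K/2$. This field is stationary, and its values on sets more than $2K$ apart are independent. On a torus of side $L$ the truncation is inactive until $\min\tau$. By (D) with $\beta=C\Lambda^4$, blow-up occurs between $\min\tau$ and $\min\tau+C/K$.

Put $\Pi_L(t)=\Pr\{\min\tau\le t\}$ on this torus. It contains of order $(L/K)^d$ independent cubes of side $K$. When $\Pi_L\le\frac12$, each therefore nucleates with probability at most $C(K/L)^d\Pi_L$. Adding or removing layers of thickness $o(L)$ thus changes $\Pi_L$ only by a factor $1+o(1)$. So does cutting the torus open into a cube.

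In the present units $\Delta=1/(\Lambda|\dot S|)$, and we define
\begin{equation}
t_0=\inf\{t:\ \Omega_d(c\ell\Delta/L)^d\,\Pi_L(t)\ge1\}.\label{t0}
\end{equation}
Rescale time by $t$ and length by $\sqrt t$. Absence of blow-up until $t$ becomes the event $\epsilon\xi_{\ell\sqrt t}+q\in p\Gamma$, with
\begin{equation}
p=t^{-(6-d)/4},\qquad q=\alpha_0\,t^{(2+d)/4}.\label{curve}
\end{equation}
On this curve $\Rr^2/2=S(t,\alpha)$. Equation~(\ref{LDP}) gives $\Pi_L(t)=\ell^{-S(t,\alpha)+o(1)}$ near $t_*$, and hence $t_0\to t_*$.

The shape of the curve requires the finer estimate
\begin{equation}
\ln\frac{\Pi_L(t)}{\Pi_L(t_0)}=[1+o(1)]\frac{t-t_0}{\Delta}+o(1),\label{ratio}
\end{equation}
uniformly for $|t-t_0|\le\Lambda^{-9/10}$. To prove it, we first remove the dependence on $t$ of the rescaled torus and cutoff. Replacing $L$ by $L\sqrt{t/t_0}$ fixes the torus and costs a factor $1+o(1)$.

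For the cutoff, let $F_1=\epsilon(\xi_{\ell\sqrt t}-\xi_{\ell\sqrt{t_0}})$ and $Y_1=\Kop F_1$. By Plancherel's identity, $Y_1$ has standard deviation at most $C\epsilon|t-t_0|\le C\Lambda^{-7/5}$. Its space-time $L^{100}$ norm thus has mean at most $CL^{d/100}\Lambda^{-7/5}=o(\Lambda^{-6/5})$. A shift of $\xi$ of unit $L^2$ norm changes $Y_1$ by at most $1$ uniformly and by $C/\ell$ in $L^2$, hence by $C\ell^{-1/50}$ in $L^{100}$. Gaussian concentration gives $\|Y_1\|_{100}=o(\Lambda^{-6/5})$ outside a discarded event. Since $\Kop Y_1^2\le C\|Y_1\|_{100}^2$, (D) shows that $\pm F_1\in\Lambda^{-6/5}\Gamma$. Convexity gives $p\Gamma+\eta\Gamma=(p+\eta)\Gamma$. Fixing the cutoff therefore amounts to changing $p$ by at most $\Lambda^{-6/5}$.

Up to factors $1+o(1)$, $\Pi_L(t)$ is now bounded above and below by $\Phi(-\Rr_\sigma/\epsilon)$, for a single concave function $\Rr_\sigma$ evaluated within $O(\Lambda^{-6/5})$ of the point (\ref{curve}). When concave functions converge, their supergradients at converging points accumulate only at supergradients of the limit~\cite{Rock}. Because $\dot S$ exists, all supergradients of $\Rr$ at the point $t=t_*$ give the same derivative $\dot S/\Rr$ along the curve. Between $t_0$ and $t$, $\Rr_\sigma$ thus changes by $[\dot S/\Rr+o(1)](t-t_0)+O(\Lambda^{-6/5})$. The derivative of $\ln\Phi(-\Rr_\sigma/\epsilon)$ with respect to $\Rr_\sigma$ is $-\Lambda[\Rr+o(1)]$. Multiplying the two proves Eq.~(\ref{ratio}).

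The same argument shows that changing $t$ or $\alpha_0$ by $o(1/\Lambda)$ changes $\Pi_L$ only by a factor $1+o(1)$. In particular, the inequality in Eq.~(\ref{t0}) is an asymptotic equality at $t_0$.

It remains to return to Eq.~(\ref{macro}). Let $\tilde v_\pm$ and $\tau_\pm$ correspond to the fields $\alpha_0\pm1/\ell$. By Eq.~(\ref{apriori}), $\tilde v_-$ is a subsolution, so $u\ge\tilde v_-$. At $(\tau_-(y),y)$ we have $\tilde v_--X\ge K/4$, while $\Lop(\tilde v_--X)\le2K^2$ for $t\ge1/(8\Lambda^2)$. This gives a seed of height $K/8$. By (B), the origin has transformed by time $\tau_-(y)+|y|/(c'\ell)+C/K$, for any $c'<c$.

For the converse, $-1/[C(t+\ell^{-2})]$ is a supersolution for $u-X$ as long as it is below $-\Lambda^2$. Hence $u\le-9\Lambda^2$ at some deterministic time $t_1$ of order $\Lambda^{-2}$. Start $\tilde v_+$ at $t_1-1/(8\Lambda^2)$, extending the noise to negative times if necessary. By Eq.~(\ref{apriori}) it lies above $u$ at $t_1$. Afterwards it is a supersolution wherever $\tilde v_+\le K$. By (C), the origin has not transformed at time $t$ if $\tau_+(y)+|y|/(c'\ell)>t+C\Lambda^{-2}$ for all $y$, where now $c'>c$.

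All shifts of time and field in these two bounds are $o(1/\Lambda)$. Both therefore reduce to the probability that $\tau(y)>t-|y|/(c'\ell)$ for all $y$. Tile space with cubes of side $L$ and centers $y_i$. Removing layers of thickness $2K$ makes the cubes independent, at a relative cost $o(1)$. The probability is thus $e^{-[1+o(1)]\Sigma}+o(\Sigma)$, where at $t=t_0+s\Delta$
\begin{align*}
\Sigma&=\sum_i\Pi_L\Big(t-\frac{|y_i|}{c'\ell}\Big)\\
&\simeq\frac{\Pi_L(t_0)}{L^d}\int e^{s-|y|/(c'\ell\Delta)}d^dy\to\Big(\frac{c'}{c}\Big)^de^s.
\end{align*}
Here we used Eqs.~(\ref{ratio}) and (\ref{t0}). The terms outside the range of Eq.~(\ref{ratio}) sum to at most $C\Lambda^d\exp(-\Lambda^{1/10}/C)$, because $\Pi_L$ is monotonic and vanishes at negative times. Letting $c'\to c$ proves Eqs.~(\ref{gumbel}) and (\ref{scales}).

These results confirm two ideas of Ref.~\cite{source}: the cubic theory controls the transformation, and the curves collapse after a shift of time. In the limit studied here, $t_0$ is the time at which one nucleus is expected in the region from which a front can reach the observer. The exponents are those of dimensional analysis, with logarithmic factors, and the Yang-Lee exponents do not enter. This does not test the collapse of Ref.~\cite{source}, which was obtained at strong noise with varying couplings. We have not treated $d=3$, barriers above $d\sigma\ln\ell$, or the logarithmic range of fields between our two laws, and we give no rate of convergence.

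In conclusion, transformation curves near a spinodal have exact weak-noise limits whose shapes do not depend on the couplings, the cutoff or the initial state. In two dimensions the double exponential extends from metastable states with barriers up to $\frac12\sigma\ln(1/\sigma)$ to fields $h\ll\sigma^{2/3}$, within the ranges stated. Separate nuclei and their fronts thus control the transformation well after the barrier has vanished. Equations~(\ref{spinodal}), (\ref{cross}) and (\ref{explicit}) contain no adjustable constant and can be tested by varying only the field and the noise.

\end{document}
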